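\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Characterization of affine realizations]{A characterization of affine realizations for L\'evy term structure models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the existence of affine realizations for term structure models driven by a real-valued L\'evy process with exponential moments. The volatility is forced to be constant on the leaves of every realization if and only if the graph of the cumulant generating function has no polynomial parametrization. For the remaining processes, among them the inverse Gaussian process, there are further realizations, and we describe all of them. For processes with small jumps and analytic volatilities, we also show that a generic finite dimensional realization can only exist if an affine one does.
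\end{abstract}
\maketitle

\section{Introduction}

The state of a bond market at time $t$ is described by the forward curve $r_t$: a bond paying one unit at time $T \geq t$ is worth $\exp(-\int_0^{T-t} r_t(x)dx)$. Heath, Jarrow and Morton \cite{HJM} modelled forward rates with Wiener noise, and Eberlein and Raible \cite{ER} introduced a driving L\'evy process $X$. Under a martingale measure, the forward curve then solves the HJMM (Heath--Jarrow--Morton--Musiela) equation
\begin{align}\label{HJMM}
dr_t = \Big( \frac{d}{dx} r_t + \alpha(r_t) \Big) dt + \sigma(r_{t-}) dX_t, \quad r_0 = h_0
\end{align}
on a Hilbert space $H$ of curves. In terms of the cumulant generating function $\Psi$ of $X$, the drift is
\begin{align}\label{drift}
\alpha(h) = \frac{d}{dx} \Psi(\Sigma(h)), \quad \text{where } \Sigma(h) := -\int_0^{\bullet} \sigma(h)(\eta) d\eta.
\end{align}

Such a model is tractable when finitely many state variables suffice to describe its solution. In the Wiener case, these finite dimensional realizations are well understood through the work of Bj\"ork and Svensson \cite{BS} and of Filipovi\'c and Teichmann \cite{FT}, who showed that generic realizations are affine. This means that $r_t$ stays on the leaves $\psi(t) + V$ of a foliation, with a deterministic curve $\psi$ and a finite dimensional space $V$.

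Affine realizations for L\'evy noise were investigated by Tappe \cite{Tappe}. For bounded Lipschitz volatilities, he proved that the following two conditions are sufficient:
\begin{align}
\label{cond-1} &V \subset \D(d/dx), \quad (d/dx) V \subset V \quad \text{and} \quad \sigma(H) \subset V,
\\ \label{cond-2} &\sigma(h+v) = \sigma(h) \quad \text{for all $h \in H$ and $v \in V$.}
\end{align}
His necessary conditions are weaker. By \cite[Thm.~4.1]{Tappe}, the range of $\sigma$ on a leaf contains no open piece of a nontrivial linear subspace, provided that all high moments of the L\'evy measure are nonzero and that no nonzero element of $V$ vanishes near the origin. For processes with jumps, he derived (\ref{cond-2}) when the volatility has a constant direction \cite[Thm.~7.1]{Tappe}.

Subsequently, affine realizations of general semilinear equations were characterized by a condition on the drift \cite{Tappe-SPDE}, which leaves open which volatilities in (\ref{drift}) satisfy it. Platen and Tappe \cite{PT} obtained restrictions on the jump volatility under the real-world measure, including constancy results for compound Poisson processes with finitely many jump sizes. The related problem of finding the L\'evy driven short rate equations with an affine term structure is treated, for instance, in \cite{BL}.

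These results suggest that (\ref{cond-1}) and (\ref{cond-2}) are necessary whenever $X$ has jumps. The aim of this paper is to settle this question. The answer is negative in general, and we identify all exceptions. We call $X$ \emph{exceptional} if
\begin{align*}
\Psi(P(u)) = Q(u) \quad \text{for all $u$ near zero}
\end{align*}
with polynomials $P,Q$ such that $P$ is not constant and $P(0) = 0$. Our main results are as follows.
\begin{itemize}
\item If $X$ is not exceptional, then (\ref{cond-1}) and (\ref{cond-2}) are necessary and sufficient for every continuous volatility (Theorem \ref{thm-main}). This covers all processes with jumps of finite activity, as well as variance gamma, normal inverse Gaussian, Meixner and two-sided tempered stable processes.

\item For every exceptional process this statement is false (Theorem \ref{thm-sharp}). For example, inverse Gaussian noise allows two-factor models with any bounded, nonnegative Lipschitz function as short rate volatility.

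\item For exceptional processes and locally Lipschitz volatilities we obtain a characterization, too. On each leaf, either $\sigma$ is constant or $\Sigma = P(w)$ with quasi-exponential functions $w$ (Theorem \ref{thm-exc}).
\end{itemize}
The main idea is to regard the integrated volatilities on a leaf as points of a complex algebraic set. If this set is infinite, then it is unbounded, and a rescaling of the maturity produces $P$ and $Q$ in the limit.

We also obtain two extensions. For processes with small jumps and analytic volatilities, the characterization applies to generic finite dimensional realizations which are not assumed to be affine (Theorem \ref{thm-FDR}). Moreover, the necessity of (\ref{cond-2}) for non-exceptional processes persists for multivariate noise, for unbounded volatilities and on open parts of a leaf (Theorem \ref{thm-multi}). For multivariate noise we do not prove a converse.

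The paper proceeds as follows. Section \ref{sec-model} presents the model, and Section \ref{sec-exc} deals with exceptional processes. Necessary conditions are derived in Section \ref{sec-nec}, and their sufficiency is shown in Section \ref{sec-suff}. In Section \ref{sec-bench} we specialize to volatilities depending on benchmark rates. Sections \ref{sec-FDR} and \ref{sec-multi} contain the two extensions. The rescaling argument is provided in Appendix \ref{app-series}.

\section{The term structure model}\label{sec-model}

In this section, we recall the framework of \cite{Tappe}. On a filtered probability space satisfying the usual conditions, let $X$ be a real-valued L\'evy process with mean $b$, Gaussian part $c \geq 0$ and L\'evy measure $F$, where $c + F(\R) > 0$. We assume that
\begin{align*}
\Psi(z) = bz + \frac{c}{2} z^2 + \int_{\R} (e^{zy} - 1 - zy) F(dy)
\end{align*}
is finite near zero, and denote by $I$ the interior of the interval on which it is finite. The function $\Psi$ is holomorphic on the strip $I + i\R$, and
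\begin{align}\label{Psi-pos}
\Psi^{(n)}(z) = \int_{\R} y^n e^{zy} F(dy) > 0 \quad \text{if $F \neq 0$, $z \in I$ and $n \geq 4$ is even.}
\end{align}
We fix a compact interval $K \subset I$ with $0 \in {\rm Int}\, K$, and constants $0 < \beta < \beta'$. Let $H = H_{\beta}$ be the space of absolutely continuous functions $h : \R_+ \to \R$ with
\begin{align*}
\| h \|_{\beta}^2 := |h(0)|^2 + \int_0^{\infty} |h'(x)|^2 e^{\beta x} dx < \infty,
\end{align*}
and let $H_{\beta'}^0$ consist of those $h \in H_{\beta'}$ which vanish at infinity. The space $H$ embeds continuously into the bounded continuous functions. The shift semigroup $(S_t)_{t \geq 0}$ on $H$ has the generator $A = d/dx$ with $\D(A) = \{ h \in H : h' \in H \}$.

Until the end of Section \ref{sec-FDR}, the volatility is a continuous mapping $\sigma : H \to H_{\beta'}^0$ such that every $\Sigma(h)$ takes its values in $K$. Then $\alpha : H \to H$ is continuous, see \cite[Lemma 3.3]{Tappe}. Solutions of (\ref{HJMM}) are c\`adl\`ag weak solutions, that is, the equation holds after testing with elements of $\D(A^*)$. The letter $V$ always denotes a finite dimensional subspace of $H$.

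\begin{definition}\label{def-real}
A family $(\M_t)_{t \geq 0}$ of subsets of $H$ is \emph{invariant} if for all $t_0 \geq 0$ and $h \in \M_{t_0}$ there is a solution $r$ with $r_0 = h$ and $\mathbb{P}(r_t \in \M_{t_0+t}) = 1$ for all $t \geq 0$.

The HJMM equation has an \emph{affine realization generated by $V$} if for each $h_0 \in \D(A)$ there is $\psi \in C^1(\R_+;H)$ such that $\M_t = \psi(t) + V$ is invariant and $h_0 \in \M_0$. It is \emph{minimal} if $V$ is contained in every space generating an affine realization.
\end{definition}

We call the sets $h + V$ \emph{leaves}, and say that $\sigma$ is \emph{constant along $V$} if (\ref{cond-2}) holds.

\begin{lemma}\label{lemma-tang}
If the HJMM equation has an affine realization generated by $V$, then
\begin{align}\label{tang}
V \subset \D(A), \quad \sigma(H) \subset V \quad \text{and} \quad Av + \alpha(h+v) - \alpha(h) \in V
\end{align}
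for all $h \in H$ and $v \in V$.
\end{lemma}

\begin{proof}
According to \cite[Thm.~2.3]{Tappe}, every point $h$ of the leaf $\psi(0) + V$ of an invariant foliation satisfies $h \in \D(A)$, $\sigma(h) \in V$ and $Ah + \alpha(h) \in \psi'(0) + V$. This gives (\ref{tang}) for $h \in \D(A)$, and by continuity for $h \in H$.
\end{proof}

A smooth function on $\R_+$ is \emph{quasi-exponential} if its derivatives span a finite dimensional space. Equivalently, it is a linear combination of functions $x^k e^{\mu x}$ with $k \in \N_0$ and $\mu \in \C$. If such a function lies in $H$, then so do its derivatives. If it lies in $H_{\beta'}^0$, then it and its derivatives are $O(e^{-\beta' x/2})$. We set
\begin{align*}
V_{\sigma} := \langle (d/dx)^n \sigma(h) : h \in H, \, n \in \N_0 \rangle.
\end{align*}
The notation $\dim V_{\sigma} < \infty$ includes the existence of these derivatives. In this case, $V_{\sigma}$ is the smallest space satisfying (\ref{cond-1}).

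\section{Exceptional L\'evy processes}\label{sec-exc}

In this section, we study the class of processes which will require separate treatment.

\begin{definition}\label{def-exc}
The process $X$ is \emph{exceptional} if there are complex polynomials $P,Q$, with $P$ not constant and $P(0) = 0$, such that $\Psi \circ P = Q$ near zero.
\end{definition}

Adding a polynomial to $\Psi$ does not affect this property, so it only depends on $F$. In particular, $X$ is exceptional if $F = 0$.

\begin{lemma}\label{lemma-normal}
If $X$ is exceptional, then there is exactly one pair $(P,Q)$ as in Definition \ref{def-exc} with $P'(0) = 1$ and $\C(P,Q) = \C(u)$. It has real coefficients.
\end{lemma}

\begin{proof}
Let $(P_1,Q_1)$ be any pair as in Definition \ref{def-exc}. By L\"uroth's theorem there are rational functions $R,P,Q$ with $\C(P_1,Q_1) = \C(R)$, $P_1 = P \circ R$ and $Q_1 = Q \circ R$. After composing $R$ with a M\"obius transformation, $P$ has a pole at infinity. Then every pole of $R$ is a pole of $P_1$. Hence $R$ is a polynomial, and we may assume $R(0) = 0$. Since $R : \C \to \C$ is surjective and open, $P$ and $Q$ are polynomials with $P(0) = 0$ and $\Psi \circ P = Q$ near zero. Moreover, $\C(P,Q) = \C(u)$, that is,
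\begin{align}\label{rho}
u = \rho(P(u),Q(u))
\end{align}
with a rational function $\rho$. As $Q = \Psi \circ P$, the map $P$ is injective on a punctured neighborhood of zero. Thus $P'(0) \neq 0$, and we can rescale $u$ to get $P'(0) = 1$.

Let $(\tilde{P},\tilde{Q})$ be another such pair, and define $g := P^{-1} \circ \tilde{P}$ near zero. Then $P \circ g = \tilde{P}$ and $Q \circ g = \tilde{Q}$. By (\ref{rho}) the function $g$ is rational, and by $P \circ g = \tilde{P}$ it is a polynomial. By symmetry, so is its inverse. Since $g(0) = 0$ and $g'(0) = 1$, we obtain $g(u) = u$. Finally, uniqueness shows that the pair is unchanged by conjugating its coefficients.
\end{proof}

In the following sections, $(P,Q)$ denotes this normalized pair. If $w$ is a real quasi-exponential function with $w(0) = 0$ such that $P(w)$ takes values in $K$, then the identity theorem gives
\begin{align}\label{Psi-P-w}
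\Psi(P(w)) = Q(w) \quad \text{on $\R_+$.}
\end{align}

\begin{proposition}\label{prop-crit}
Suppose that $X$ is exceptional and $F \neq 0$. Then $\Psi$ is an algebraic function which is bounded on bounded subsets of $I$, and we have $I \neq \R$ and $F(\R) = \infty$.
\end{proposition}

\begin{proof}
The product $\Pi(z,y) := \prod_{P(u) = z} (y - Q(u))$, taken with multiplicities, is a polynomial in $(z,y)$. We have $\Pi(z,\Psi(z)) = 0$ near zero, and hence on $I + i\R$. So $\Psi$ is algebraic, and for each $z \in I + i\R$ there is $u \in \C$ with $P(u) = z$ and $Q(u) = \Psi(z)$. Neither $P$ nor $Q$ is constant. Therefore $|\Psi(z)| \leq C(1+|z|)^{\deg Q}$ on the strip, and $|\Psi(z)| \to \infty$ as $|z| \to \infty$.

If $I = \R$, then $\Psi$ is a polynomial, contradicting (\ref{Psi-pos}). If $F(\R) < \infty$, the same reasoning applies to $\int (e^{zy} - 1) F(dy)$, which differs from $\Psi$ by a polynomial. But this function is bounded on the imaginary axis.
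\end{proof}

Consequently, a process with jumps is not exceptional if it has finite activity or bounded jumps. Neither are gamma, variance gamma and Meixner processes, for which $\Psi$ explodes at a finite endpoint of $I$.

\begin{example}
A normal inverse Gaussian process is not exceptional. Up to a polynomial, $\Psi(z)$ is a nonzero multiple of $\sqrt{a^2 - (\vartheta + z)^2}$ with $|\vartheta| < a$. If $R^2 + (\vartheta + P)^2 = a^2$ for polynomials $R$ and $P$, then both factors $R \pm i(\vartheta + P)$ are constant, and hence so is $P$.
\end{example}

\begin{example}
Consider a tempered stable process with indices $\nu_{\pm} \in (0,2) \setminus \{ 1 \}$. Up to a polynomial,
\begin{align*}
\Psi(z) = k_+ (\lambda_+ - z)^{\nu_+} + k_- (\lambda_- + z)^{\nu_-},
\end{align*}
where $\lambda_{\pm} > 0$ and $(k_+,k_-) \neq (0,0)$. This process is exceptional if and only if it is one-sided, meaning $k_+ k_- = 0$, with a rational index.
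\end{example}

\begin{proof}
For $k_- = 0$ and $\nu_+ = p/q$ we can take $P(u) = \lambda_+ (1 - (1-u)^q)$, and the case $k_+ = 0$ is symmetric.

Conversely, let $k_+ B_+ + k_- B_-$ be a polynomial, where $B_{\pm} := (\lambda_{\pm} \mp P)^{\nu_{\pm}}$. If $B_{\pm}$ is a rational function, then $\nu_{\pm} j$ is an integer for the multiplicity $j$ of every zero of $\lambda_{\pm} \mp P$. In particular, $\nu_{\pm}$ is rational and $j \geq 2$. This settles the one-sided case.

If $k_+ k_- \neq 0$, differentiation shows that
\begin{align*}
- \frac{\nu_+}{\lambda_+ - P} k_+ B_+ + \frac{\nu_-}{\lambda_- + P} k_- B_-
\end{align*}
is rational, too. The determinant of these two linear equations does not vanish at $u = 0$. Hence both $B_+$ and $B_-$ are rational. Counting multiplicities, $P'$ then has at least $(\deg P)/2$ zeros in each of the disjoint sets $\{ P = \lambda_+ \}$ and $\{ P = -\lambda_- \}$, which is impossible.
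\end{proof}

\section{Necessary conditions for affine realizations}\label{sec-nec}

Throughout this section, we assume that $V$ satisfies (\ref{tang}). By Lemma \ref{lemma-tang}, this is the case if $V$ generates an affine realization.

\begin{theorem}\label{thm-nec}
The following statements hold:
\begin{enumerate}
\item We have $AV \subset V$, and $\alpha(h+v) - \alpha(h) \in V$ for all $h \in H$ and $v \in V$. In particular, all elements of $V$ are quasi-exponential.

\item If $X$ is not exceptional, then $\sigma$ is constant along $V$.

\item If $X$ is exceptional, then there is a finite dimensional space $U$ of real quasi-exponential functions vanishing at zero such that
\begin{align*}
\Sigma(h+V) \subset P(U) := \{ P(w) : w \in U \}
\end{align*}
for every leaf $h + V$ on which $\sigma$ is not constant.

\item If $F \neq 0$, then no set $\sigma(h+V)$ contains a nondegenerate line segment.
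\end{enumerate}
\end{theorem}

\begin{remark}
Statements (1) and (4) already give the conclusions of \cite[Thms.~4.1 and 7.1]{Tappe} under the single assumption $F \neq 0$.
\end{remark}

We prove the four statements in turn. The set
\begin{align}\label{def-C}
\mathcal{C} := \Big\{ \lambda \in V \cap H_{\beta'}^0 : -\int_0^x \lambda(\eta) d\eta \in K \text{ for all $x \geq 0$} \Big\}
\end{align}
contains $\sigma(H)$. It is convex and compact, because $\lambda \mapsto \sup_x |\int_0^x \lambda(\eta) d\eta|$ is a norm on the finite dimensional space $V \cap H_{\beta'}^0$.

\begin{proof}[Proof of the first statement]
Since $\mathcal{C}$ is compact, the functions $\alpha(h) = -\sigma(h) \Psi'(\Sigma(h))$, $h \in H$ are uniformly bounded. For $v \in V$ and $n \in \N$, condition (\ref{tang}) yields
\begin{align*}
Av + \frac{\alpha(nv) - \alpha(0)}{n} \in V.
\end{align*}
These functions converge uniformly to $Av$. Hence $Av \in V$, and the remaining claims follow.
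\end{proof}

The space $\overline{V} := \{ f \in C^1(\R_+) : f' \in V \}$ is therefore finite dimensional and consists of quasi-exponential functions. Integration gives
\begin{align}\label{key}
\Sigma(h) \in \overline{V} \quad \text{and} \quad \Psi(\Sigma(h+v)) - \Psi(\Sigma(h)) \in \overline{V} \quad \text{for $h \in H$, $v \in V$.}
\end{align}
Thus, all functions $\Psi(\Sigma(h+v))$, $v \in V$ lie in the finite dimensional space
\begin{align*}
E_h := \overline{V} + \langle \Psi(\Sigma(h)) \rangle
\end{align*}
of real analytic functions on $\R_+$. Note that $\Sigma(h+V)$ is a connected subset of $\overline{V}$. If $\sigma$ is not constant on $h+V$, this set is infinite and has no isolated points.

\begin{proof}[Proof of the second statement]
Suppose that $\sigma$ is not constant on $h+V$. We identify the elements of $E_h$ with their Taylor series at zero, and denote their complex span by $E$. There are infinitely many $\Lambda \in E$ with $\Lambda(0) = 0$ and $\Psi(\Lambda) \in E$. By Proposition \ref{prop-series}, the process $X$ is exceptional.
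\end{proof}

\begin{proof}[Proof of the third statement]
The exponents $\mu$ occurring in $\overline{V}$ generate a free abelian subgroup of $\C$, say with basis $\mu_1,\ldots,\mu_k$. Distinct functions $x^j e^{\mu x}$ are linearly independent. Hence
\begin{align*}
\mathcal{R} := \C[x, e^{\pm \mu_1 x}, \ldots, e^{\pm \mu_k x}]
\end{align*}
is isomorphic to $\C[x,y_1^{\pm 1},\ldots,y_k^{\pm 1}]$, and in particular it is integrally closed. We regard its quotient field $\mathbb{L}$ as a field of meromorphic germs at zero. It is stable under differentiation and contains $\overline{V}$.

Let $\sigma$ be not constant on $h+V$, and let $\Lambda \in \Sigma(h+V)$. We define the real analytic germ $w := P^{-1}(\Lambda)$, using the local inverse of $P$ at zero, and claim that $w \in \mathcal{R}$. We may assume $\Lambda \neq 0$.

Choose $\Lambda_n \in \Sigma(h+V) \setminus \{ \Lambda \}$ with $\delta_n := \| \Lambda_n - \Lambda \| \to 0$, for some norm on $\overline{V}$. Along a subsequence, $(\Lambda_n - \Lambda)/\delta_n$ converges to some $M \in \overline{V} \setminus \{ 0 \}$. By (\ref{key}), the pointwise limit
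\begin{align*}
\Psi'(\Lambda) M = \lim_{n \to \infty} \frac{\Psi(\Lambda_n) - \Psi(\Lambda)}{\delta_n}
\end{align*}
belongs to $\overline{V}$. Therefore $\Psi'(\Lambda) \in \mathbb{L}$, and the germ $g := \Psi(\Lambda) = Q(w)$ satisfies $g' = \Psi'(\Lambda) \Lambda' \in \mathbb{L}$.

Since $P(w) = \Lambda$, the germ $w$ is integral over $\mathcal{R}$, and so $g$ is algebraic over $\mathbb{L}$. Let
\begin{align*}
g^n + c_1 g^{n-1} + \ldots + c_n = 0
\end{align*}
be its minimal equation. Differentiating gives an equation for $g$ over $\mathbb{L}$ of degree at most $n-1$, in which $g^{n-1}$ has the coefficient $ng' + c_1'$. This coefficient must vanish, whence $g \in \mathbb{L}$. As $w$ is not constant, (\ref{rho}) yields $w = \rho(\Lambda,g) \in \mathbb{L}$. Since $\mathcal{R}$ is integrally closed, we obtain $w \in \mathcal{R}$.

So $w$ extends to a real quasi-exponential function with $P(w) = \Lambda$ on $\R_+$. If $w$ has degree $j > 0$ in one of the variables $x$, $y_i$, $y_i^{-1}$, then $\Lambda$ has degree $j \deg P \geq j$ in this variable. The degrees of the elements of $\overline{V}$ are bounded. Hence $w$ lies in a finite dimensional subspace of $\mathcal{R}$ that depends only on $V$. We take for $U$ its real-valued elements which vanish at zero.
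\end{proof}

\begin{proof}[Proof of the fourth statement]
Otherwise, there are $\Lambda, M \in \overline{V}$ with $M \neq 0$ and $M(0) = 0$ such that $\Lambda + \theta M \in \Sigma(h+V)$ for $|\theta| < 1$. Differentiating $\Psi(\Lambda + \theta M) \in E_h$ with respect to $\theta$, we get $\Psi^{(n)}(\Lambda) M^n \in E_h$ for all $n$. By (\ref{Psi-pos}), for even $n \geq 4$ these functions vanish at zero to pairwise different finite orders. This contradicts $\dim E_h < \infty$.
\end{proof}

\section{Sufficient conditions and the characterization}\label{sec-suff}

In this section, we show that the conditions just obtained are sufficient. The following auxiliary result is a variant of \cite[Thm.~5.1]{Tappe} and \cite[Thm.~1.1]{Tappe-SPDE} with weaker regularity assumptions.

\begin{proposition}\label{prop-suff}
Suppose that (\ref{cond-1}) holds and that $\alpha(h+v) - \alpha(h) \in V$ for all $h \in H$ and $v \in V$. If $\sigma$ is constant along $V$ or locally Lipschitz continuous, then the HJMM equation has an affine realization generated by $V$.
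\end{proposition}

\begin{proof}
For $\lambda$ in the compact convex set (\ref{def-C}) we put $a(\lambda) := -\lambda \Psi'(-\int_0^{\bullet} \lambda(\eta) d\eta)$. Each term of $a(\lambda)$ and of its first two derivatives has a factor $\lambda^{(j)} = O(e^{-\beta' x/2})$, and every derivative of $\Psi$ is bounded on $K$. As $\beta < \beta'$, the map $a : \mathcal{C} \to \D(A)$ is Lipschitz continuous for the graph norm. Hence $\alpha = a \circ \sigma : H \to \D(A)$ is continuous with relatively compact range. It is constant along $V$, or locally Lipschitz continuous, whenever $\sigma$ is.

Let $h_0 \in \D(A)$. The right-hand side of
\begin{align*}
\psi(t) = S_t h_0 + \int_0^t S_{t-s} \alpha(\psi(s)) ds
\end{align*}
defines a continuous self-map of $C([0,1];H)$, whose range is relatively compact by the Arzel\`a--Ascoli theorem. Schauder's theorem provides a fixed point, and by iteration we get a solution $\psi$ on $\R_+$. Since $h_0 \in \D(A)$ and $\alpha \circ \psi$ is continuous with values in $\D(A)$, we have $\psi \in C^1(\R_+;H)$ and $\psi' = A\psi + \alpha(\psi)$.

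For $t_0 \geq 0$ and $v \in V$, write $\psi_t := \psi(t_0 + t)$ and consider
\begin{align*}
dY_t = \big( AY_t + \alpha(\psi_t + Y_t) - \alpha(\psi_t) \big) dt + \sigma(\psi_t + Y_{t-}) dX_t, \quad Y_0 = v.
\end{align*}
This is a stochastic differential equation in $V$. Its coefficients are continuous, of linear growth, and locally Lipschitz in $Y$, locally uniformly in $t$. It thus has a global solution, and $r_t := \psi_t + Y_t$ solves the HJMM equation. Hence $(\psi(t) + V)_{t \geq 0}$ is invariant.
\end{proof}

\begin{theorem}\label{thm-main}
Suppose that $X$ is not exceptional. Then the following statements are equivalent:
\begin{enumerate}
\item The HJMM equation has an affine realization generated by $V$.

\item Conditions (\ref{cond-1}) and (\ref{cond-2}) are fulfilled.
\end{enumerate}
In particular, an affine realization exists if and only if $\dim V_{\sigma} < \infty$ and $\sigma$ is constant along $V_{\sigma}$. In this case, $V_{\sigma}$ generates a minimal realization.
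\end{theorem}

\begin{proof}
The equivalence follows from Lemma \ref{lemma-tang}, Theorem \ref{thm-nec} and Proposition \ref{prop-suff}. If $V$ satisfies (\ref{cond-1}) and (\ref{cond-2}), then $V_{\sigma} \subset V$, and $V_{\sigma}$ satisfies both conditions as well.
\end{proof}

\begin{theorem}\label{thm-exc}
Suppose that $X$ is exceptional and that $\sigma$ is locally Lipschitz continuous. Then the HJMM equation has an affine realization generated by $V$ if and only if (\ref{cond-1}) holds and each $h \in H$ satisfies one of the following conditions:
\begin{enumerate}
\item The volatility $\sigma$ is constant on $h+V$.

\item There are real quasi-exponential functions $w_v$, $v \in V$ with $w_v(0) = 0$ and
\begin{align*}
\sigma(h+v) = -\frac{d}{dx} P(w_v), \qquad \frac{d}{dx} \big( Q(w_v) - Q(w_0) \big) \in V.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
If $\Sigma(h+v) = P(w_v)$, then $\alpha(h+v) = (d/dx) Q(w_v)$ by (\ref{Psi-P-w}). So necessity follows from Theorem \ref{thm-nec}, and sufficiency from Proposition \ref{prop-suff}.
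\end{proof}

The second alternative occurs for every exceptional process. Hence the assumption on $X$ in Theorem \ref{thm-main} cannot be weakened.

\begin{theorem}\label{thm-sharp}
Suppose that $X$ is exceptional.
\begin{enumerate}
\item If $\sigma$ is locally Lipschitz continuous and $\Sigma(H) \subset P(U)$ for a finite dimensional space $U$ of real quasi-exponential functions vanishing at zero, then the HJMM equation has an affine realization.

\item There is a bounded Lipschitz volatility for which an affine realization exists, but which is not constant on any leaf of any affine realization.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By (\ref{Psi-P-w}), the curves $\sigma(h)$ and $\alpha(h)$ are of the form $-(P(w))'$ and $(Q(w))'$ with $w \in U$. Together with all their derivatives, they span a finite dimensional subspace $V \subset H$, to which Proposition \ref{prop-suff} applies.

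(2) Let $\kappa > \beta'/2$, let $\theta : \R \to \R$ be a nonconstant Lipschitz function, and set
\begin{align}\label{family}
\Sigma(h) := P(w(h)), \quad \text{where } w(h)(x) := -\theta(h(0)) \frac{1 - e^{-\kappa x}}{\kappa}.
\end{align}
If $\sup |\theta|$ is small enough, all values of $\Sigma(h)$ lie in $K$. The corresponding volatility is bounded and Lipschitz continuous, and by (1) there is an affine realization. Let $V$ generate any such realization. Then $V \neq \{ 0 \}$ consists of analytic functions and $AV \subset V$, so some $v \in V$ has $v(0) \neq 0$. Since $\sigma(h)(0) = \theta(h(0))$, the volatility is not constant on any leaf.
\end{proof}

\section{Volatilities depending on benchmark rates}\label{sec-bench}

In this section and the next, we consider volatilities of the form
\begin{align}\label{bench}
\sigma(h)(x) = \varphi(\ell h, x), \quad \text{where } \ell h := (h(x_1),\ldots,h(x_p))
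\end{align}
with maturities $0 \leq x_1 < \ldots < x_p$. Here the criterion can be stated without reference to $V$.

\begin{corollary}\label{cor-bench}
Let $\sigma$ be locally Lipschitz continuous. Suppose that $p = 1$, or that $\varphi(\xi,x)$ is real analytic in $\xi \in \R^p$. Then the HJMM equation has an affine realization if and only if one of the following conditions holds:
\begin{enumerate}
\item We have $\dim V_{\sigma} < \infty$, and $\sigma$ is constant along $V_{\sigma}$.

\item The process $X$ is exceptional, and $\Sigma(H) \subset P(U)$ for a finite dimensional space $U$ of real quasi-exponential functions vanishing at zero.
\end{enumerate}
For $p = 1$, the first condition means that $\sigma$ is constant and quasi-exponential.
\end{corollary}

\begin{proof}
Sufficiency follows from Proposition \ref{prop-suff} and Theorem \ref{thm-sharp}. Conversely, let $V$ generate an affine realization. If $\sigma$ is constant along $V$, then (1) holds. Otherwise, $X$ is exceptional, and we take $U$ from Theorem \ref{thm-nec}.

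Let $p = 1$. A nonzero space satisfying (\ref{cond-1}) contains a function $v$ with $v(x_1) \neq 0$, so the range of $\sigma$ on each of its leaves is $\sigma(H)$. This proves (2), and also the final statement.

In the analytic case, there are $v \in V$ and $x \geq 0$ such that $\varphi(\xi + \ell v,x) - \varphi(\xi,x)$ does not vanish identically. Its zero set is nowhere dense, and hence $\Sigma(h) \in P(U)$ for a dense set of curves $h$. The set $P(U)$ is closed under locally uniform convergence, because a bound for $P(w)$ on $[0,1]$ gives a bound for $w \in U$. This proves (2).
\end{proof}

\begin{example}
Let $X$ be the inverse Gaussian process with $\Psi(z) = 1 - \sqrt{1-2z}$. Then $P(u) = u - u^2/2$ and $Q(u) = u$. Take any bounded Lipschitz function $\theta \geq 0$ in (\ref{family}). Then $\Sigma(h) \leq 0$, so a suitable interval $K$ exists, and with $\theta = \theta(h(0))$ we have
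\begin{align*}
\sigma(h)(x) = \Big( \theta + \frac{\theta^2}{\kappa} \Big) e^{-\kappa x} - \frac{\theta^2}{\kappa} e^{-2\kappa x}, \qquad \alpha(h)(x) = -\theta e^{-\kappa x}.
\end{align*}
The forward curve is $r_t(x) = h_0(t+x) + Y_t^1 e^{-\kappa x} + Y_t^2 e^{-2\kappa x}$, where $Y_0 = 0$ and
\begin{align*}
dY_t^1 &= -(\kappa Y_t^1 + \theta_t) dt + (\theta_t + \theta_t^2/\kappa) dX_t,
\\ dY_t^2 &= -2\kappa Y_t^2 dt - (\theta_t^2/\kappa) dX_t, \qquad \theta_t := \theta(h_0(t) + Y_{t-}^1 + Y_{t-}^2).
\end{align*}
This is a pure jump counterpart of the model of Ritchken and Sankarasubramanian \cite{RS}, which is the case $P(u) = u$, $Q(u) = u^2/2$ of (\ref{family}).
\end{example}

\section{Finite dimensional realizations}\label{sec-FDR}

In this section, we drop the assumption that the realization is affine. We suppose that $X$ has small jumps, in the sense that $0 \in {\rm supp}\, F$, and that $\sigma$ is given by (\ref{bench}) with $\varphi$ real analytic on $\R^p \times \R_+$. Then $\alpha(h)(x) = a(\ell h,x)$ with a real analytic function $a$.

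\begin{definition}
The HJMM equation has a \emph{generic finite dimensional realization} if there are $d \in \N$ and a nonempty open subset $\mathcal{U}$ of the Fr\'echet space $\D(A^{\infty})$ with the following property. For each $h_0 \in \mathcal{U}$ there are a $d$-dimensional manifold $N$ and $G \in C^{\infty}(\R_+ \times N;H)$ such that $(t,z) \mapsto (t,G(t,z))$ is an embedding, the family $\M_t := G(t,N)$ is invariant, and $h_0 \in \M_0$.
\end{definition}

\begin{theorem}\label{thm-FDR}
If the HJMM equation has a generic finite dimensional realization, then it has an affine realization, and one of the two conditions of Corollary \ref{cor-bench} is fulfilled.
\end{theorem}

The proof adapts two known ideas. Small jumps force the volatility to be tangential, as observed in \cite{Tappe-flat}. The Lie brackets involve derivatives of the initial curve which can be varied freely, and this is the mechanism used for Wiener noise in \cite{FT}. Geometric methods for models with jumps were also developed in \cite{Tappe-thesis}. We give the details.

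\begin{lemma}\label{lemma-chart}
Let $h_0 \in \mathcal{U}$. In suitable local coordinates around $(0,h_0)$, the function $G(t,z)(x)$ is smooth in $(t,z,x)$, and there are smooth $\R^d$-valued functions $f,s$ of $(t,z)$ with
\begin{align}\label{chart}
\sigma(G) = D_z G \, s \quad \text{and} \quad \partial_x G + \alpha(G) = \partial_t G + D_z G \, f.
\end{align}
\end{lemma}

\begin{proof}
The functionals $h \mapsto \int \chi h \, dx$ with $\chi \in C_c^{\infty}(0,\infty)$ belong to $\D(A^*)$ and separate points. We choose $d$ of them, $\zeta = (\zeta_1,\ldots,\zeta_d)$, such that $\zeta$ is injective on the tangent space of $\M_0$ at $h_0$. By the inverse function theorem we may assume $\zeta(G(t,z)) = z$. Since we have an embedding, there is an open neighborhood $\mathcal{N}$ of $(0,h_0)$ in $\R_+ \times H$ on which $h \in \M_t$ is equivalent to $h = G(t,\zeta(h))$. We define the smooth functions
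\begin{align*}
s := \zeta(\sigma(G)), \qquad f := \langle A^* \zeta, G \rangle + \zeta(\alpha(G)).
\end{align*}
Fix $(t_0,h) \in \mathcal{N}$ with $h = G(t_0,z_0)$. Let $r$ be a solution as in Definition \ref{def-real}, and put $Z := \zeta(r)$. By right-continuity, almost surely $r_t = G(t_0+t,Z_t)$ whenever $(t_0+t,r_t) \in \mathcal{N}$. Choose a small ball around $(t_0,h)$ and $\epsilon > 0$ such that $(t,g + y\sigma(g)) \in \mathcal{N}$ for all $(t,g)$ in the closed ball and $|y| \leq \epsilon$. Let $\tau > 0$ be the exit time from this ball. Up to time $\tau$ we have $dZ = f \, dt + s \, dX$, and at jumps of size $y = \Delta X_t$ with $|y| \leq \epsilon$ we have
\begin{align}\label{jump}
G(t_0+t, Z_{t-} + y s(t_0+t,Z_{t-})) = r_{t-} + y \sigma(r_{t-}).
\end{align}
By the compensation formula, (\ref{jump}) holds $\mathbb{P} \otimes dt \otimes F$-almost everywhere on $\{ t \leq \tau, |y| \leq \epsilon \}$. Letting $t \downarrow 0$ and using continuity, we obtain
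\begin{align*}
G(t_0,z_0 + y s(t_0,z_0)) = h + y \sigma(h) \quad \text{for all $y \in {\rm supp}\, F$ with $|y| < \epsilon$.}
\end{align*}
Zero is an accumulation point of ${\rm supp}\, F$, and $(t_0,z_0)$ was arbitrary. Hence Taylor's formula gives $D_z G \, s = \sigma(G)$ and $D_z^2 G(s,s) = 0$.

Now apply It\^o's formula to $\int \chi G(t_0+t,Z_t) dx$ on $[0,\tau)$. By the last two identities, the second order term and the jump corrections vanish, and the stochastic integral is the same as in the weak form of (\ref{HJMM}). Comparing the drifts at $t = 0$ gives the second identity in (\ref{chart}) in the sense of distributions. It expresses $\partial_x G$ through $a(\ell G,x)$ and derivatives of $G$ in $(t,z)$. By induction on the number of $x$-derivatives, $G$ is smooth in all variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-FDR}]
For a smooth function $Y(\xi_0,\ldots,\xi_k,x)$ with $\xi_j \in \R^p$, we define
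\begin{align*}
\mathcal{L} Y := \sum_{j=0}^k D_{\xi_j} Y \big( \xi_{j+1} + \ell \partial_x^j a(\xi_0) \big) - \partial_x Y - D_{\xi} a(\xi_0) \ell Y,
\end{align*}
where $\ell$ acts on the variable $x$. Let $Y_0 := \varphi(\xi_0,\cdot)$ and $Y_{k+1} := \mathcal{L} Y_k$, so that $Y_k$ depends on $\xi_0,\ldots,\xi_k$. For a smooth curve $h$ we write $\xi(h) := (\ell h, \ell h', \ell h'', \ldots)$.

In the coordinates of Lemma \ref{lemma-chart}, we claim that $Y_k(\xi(G)) = s_k G$, where $s_k$ is a smooth vector field involving only $z$-derivatives. For $k = 0$ this is (\ref{chart}). The vector field $\mathcal{T} := \partial_t + f \cdot \partial_z$ satisfies $\mathcal{T} G = \partial_x G + a(\ell G)$. Therefore, the chain rule gives
\begin{align*}
[\mathcal{T},s_k] G = \mathcal{T} \big( Y_k(\xi(G)) \big) - s_k \big( \partial_x G + a(\ell G) \big) = (\mathcal{L} Y_k)(\xi(G)),
\end{align*}
and we can take $s_{k+1} := [\mathcal{T},s_k]$.

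Consequently, for $h_0 \in \mathcal{U}$ the functions $Y_0,\ldots,Y_d$ at $\xi(h_0)$ lie in a $d$-dimensional subspace of $H$. The linear map $h \mapsto (\ell h,\ldots,\ell h^{(d)})$ from $\D(A^{\infty})$ to $(\R^p)^{d+1}$ is onto, so the image $\Xi$ of $\mathcal{U}$ is open. Let $n \leq d$ be maximal such that $Y_0,\ldots,Y_{n-1}$ are linearly independent at some point of $\Xi$. If $n = 0$, then $\sigma = 0$ by analyticity, and there is nothing to prove.

Otherwise, there are an open box $\Omega_0 \subset \Xi$ and points $t_1,\ldots,t_n \geq 0$ such that the matrix $(Y_{k-1}(\xi,t_j))_{j,k=1}^n$ is invertible on $\Omega_0$. The space
\begin{align*}
V(\xi) := \langle Y_0(\xi),\ldots,Y_{n-1}(\xi) \rangle \subset H
\end{align*}
then has a basis $e_1(\xi),\ldots,e_n(\xi)$ with $e_i(\xi,t_j) = \delta_{ij}$, which depends smoothly on $\xi_0,\ldots,\xi_{n-1}$. By maximality, $Y_n(\xi) \in V(\xi)$. For a scalar function $q(\xi)$, the difference $\mathcal{L}(qY) - q \mathcal{L} Y$ is a scalar multiple of $Y$. It follows that $\mathcal{L} e_i(\xi) \in V(\xi)$ on $\Omega_0$.

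Suppose that all $e_i$ depend only on $\xi_0,\ldots,\xi_k$, where $k \leq n-1$. Then the same is true for $V(\xi)$ and for $\mathcal{L} e_i - D_{\xi_k} e_i \, \xi_{k+1}$. Varying $\xi_{k+1}$, we see that $D_{\xi_k} e_i \, \eta \in V(\xi)$ for all $\eta \in \R^p$. This function vanishes at $t_1,\ldots,t_n$, and hence it is zero. So the $e_i$ do not depend on $\xi_k$. By downward induction, $V(\xi) = V$ is constant on $\Omega_0$. For $\xi_0$ in a nonempty open set and all $v \in V$ we thus have
\begin{align*}
\varphi(\xi_0) \in V \quad \text{and} \quad v' + D_{\xi} a(\xi_0) \ell v = -\mathcal{L} v \in V.
\end{align*}
A function $g$ belongs to $V$ exactly if $g = \sum_i g(t_i) e_i$. By analyticity, both relations therefore hold for all $\xi_0 \in \R^p$. The first shows that $\sigma(H) \subset V$ and that $\sigma$ is locally Lipschitz continuous. Integrating the second along the segment from $\ell h$ to $\ell(h+v)$ gives $v' + \alpha(h+v) - \alpha(h) \in V$. In particular $v' \in H$, and (\ref{tang}) holds. Theorem \ref{thm-nec}, Proposition \ref{prop-suff} and Corollary \ref{cor-bench} finish the proof.
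\end{proof}

\section{Several driving processes and unbounded volatilities}\label{sec-multi}

The proof of the first statement of Theorem \ref{thm-nec} used the compactness of $K$ and the entire leaf. In this section, we show that for non-exceptional processes neither is essential, and we allow multivariate noise.

Let $X$ be an $\R^m$-valued L\'evy process whose cumulant generating function $\Psi$ is finite near zero, and let $I \subset \R^m$ be the interior of its domain. We extend Definition \ref{def-exc} by allowing polynomial maps $P : \C \to \C^m$. In addition, the model may contain an independent $\R^k$-valued standard Wiener process with volatility $\gamma$, where $k \in \N_0$. With $\Gamma(h) := -\int_0^{\bullet} \gamma(h)(\eta) d\eta$, the drift is
\begin{align*}
\alpha(h) = \frac{d}{dx} \Big( \Psi(\Sigma(h)) + \frac{1}{2} |\Gamma(h)|^2 \Big).
\end{align*}
We impose the tangency condition (\ref{tang}) only on a part of a single leaf.

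\begin{theorem}\label{thm-multi}
Suppose that $X$ is not exceptional. Let $h \in H$ and $V \subset \D(A)$, and let $O \subset V$ be a connected open neighborhood of zero. Let $\sigma : h + O \to V^m$ and $\gamma : h + O \to V^k$ be continuous. Suppose that, for all $v \in O$, the function $\Sigma(h+v)$ takes values in $I$ and
\begin{align}\label{tang-loc}
Av + \alpha(h+v) - \alpha(h) \in V.
\end{align}
Then $\sigma$ is constant on $h + O$. If $k = 0$, we also have $AV \subset V$.
\end{theorem}

\begin{proof}
Choose a basis $v_1,\ldots,v_d \in O$ of $V$, and set $u_i := \int_0^{\bullet} v_i(\eta) d\eta$. The components of $\Sigma(h+v)$ and $\Gamma(h+v)$ are linear combinations of the $u_i$. Integrating (\ref{tang-loc}) for $v = v_i$, we see that $u = (u_1,\ldots,u_d)$ solves a system
\begin{align*}
u_i' = q_i(u) - \Psi(M_i u) + \Psi(M_0 u), \quad i = 1,\ldots,d
\end{align*}
with polynomials $q_i$ and constant matrices $M_i$. The right-hand side is real analytic on an open set containing $u(\R_+)$. Hence $u$ is real analytic on $\R_+$.

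Let $E$ be the complex span of the Taylor series at zero of $1$, $u_i$, $u_i'$, $u_i u_j$ and $\Psi(\Sigma(h))$. By (\ref{tang-loc}) we have $\Psi(\Sigma(h+v)) \in E$ for all $v \in O$. Proposition \ref{prop-series} shows that the connected set $\Sigma(h+O)$ is finite, so it is a single point. If $k = 0$, then $\alpha$ is constant on $h+O$, and (\ref{tang-loc}) gives $AV \subset V$.
\end{proof}

In particular, models of Cox--Ingersoll--Ross type, which live on half-spaces and have a state-dependent volatility, have no counterpart with a non-exceptional driving process.

\begin{example}
The process $X$ is not exceptional if $F$ is carried by finitely many atoms $y_j$ which span $\R^m$. Indeed, the functions $e^{q}$, for distinct polynomials $q$ with $q(0) = 0$, are linearly independent over $\C[u]$. So $\sum_j F(\{ y_j \}) e^{\langle y_j,P \rangle}$ is a polynomial only if all $\langle y_j,P \rangle$ vanish.

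Nor is $X$ exceptional if its components are independent gamma processes. Here $(\Psi \circ P)' = \sum_j c_j P_j'/(\lambda_j - P_j)$ with $c_j,\lambda_j > 0$, and this function has a negative residue at every zero of any $\lambda_j - P_j$.
\end{example}

\begin{appendix}

\section{A result about formal power series}\label{app-series}

In this appendix, we provide the result on which Theorems \ref{thm-nec} and \ref{thm-multi} rest. The argument is an elementary relative of Zalcman's rescaling method \cite{Zalcman} and of Mori's construction of rational curves from families of curves through a fixed point \cite{Mori}. We write $f_j$ for the $j$-th coefficient of a power series $f$.

\begin{proposition}\label{prop-series}
Let $\Psi \in \C[[z_1,\ldots,z_m]]$, and let $E \subset \C[[x]]$ be a finite dimensional subspace. Suppose that the set
\begin{align*}
Z := \{ \Lambda \in E^m : \Lambda_0 = 0 \text{ and } \Psi(\Lambda) \in E \}
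\end{align*}
is infinite. Then there is a nonconstant polynomial map $P : \C \to \C^m$ with $P(0) = 0$ such that $\Psi \circ P$ is a polynomial.
\end{proposition}

\begin{proof}
Since $\dim E < \infty$, there is $N \in \N$ such that each $f \in E$ is determined by $f_0,\ldots,f_N$. Hence there are constants $c_{ji}$ with
\begin{align}\label{relations}
f_j = \sum_{i=0}^N c_{ji} f_i \quad \text{for all $f \in E$ and $j > N$.}
\end{align}
These relations, together with finitely many linear conditions on $f_0,\ldots,f_N$, characterize $E$. If $\Lambda_0 = 0$, each coefficient of $\Psi(\Lambda)$ is a polynomial in finitely many coefficients of $\Lambda$. Thus $Z$ is an algebraic subset of $E^m$.

By Noether normalization, an infinite complex affine algebraic set is unbounded. We can therefore choose $\Lambda^n \in Z$ with $\max_{1 \leq i \leq N} |\Lambda_i^n| \to \infty$, and define $\epsilon_n > 0$ by
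\begin{align}\label{normalize}
\max_{1 \leq i \leq N} |\Lambda_i^n| \epsilon_n^i = 1.
\end{align}
Then $\epsilon_n \to 0$. Let $(f^n)$ be any sequence in $E$ such that $f_i^n \epsilon_n^i$ is bounded for each $i \leq N$. By (\ref{relations}),
\begin{align}\label{tail}
f_j^n \epsilon_n^j = \sum_{i=0}^N c_{ji} \epsilon_n^{j-i} \big( f_i^n \epsilon_n^i \big) \to 0 \quad \text{for all $j > N$.}
\end{align}
We first apply this to the components of $\Lambda^n$. Along a subsequence, $\Lambda^n(\epsilon_n u)$ converges coefficientwise to a polynomial map $P(u)$ with $P(0) = 0$, and $P \neq 0$ by (\ref{normalize}). Consequently, $\Psi(\Lambda^n(\epsilon_n u))$ converges coefficientwise to $\Psi(P(u))$. We can now apply (\ref{tail}) to $f^n := \Psi(\Lambda^n) \in E$. It shows that all coefficients of $\Psi \circ P$ of order greater than $N$ vanish.
\end{proof}

\end{appendix}

\end{document}
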